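\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\llambda}{\underline{\lambda}}
\newcommand{\ulambda}{\overline{\lambda}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Bowen's equation with critical points and zero exponents}
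\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hausdorff dimension of a set $Z$ solves Bowen's equation as soon as the upper Lyapunov exponent is non-negative on $Z$, and we identify the least solution as the dimension of an explicit subset of $Z$. Neither tempered contraction nor slow recurrence is required, and the conformal map may have critical points or singularities. The result covers all rational maps and all $C^\infty$ interval maps, and for these it relates the dimension and entropy spectra of Lyapunov exponents. For $C^r$ interval maps the equation can fail, and we find the sharp bound on the amount by which the dimension exceeds the root.
\end{abstract}

\maketitle

\section{Introduction}

Bowen~\cite{Bo79} found that the Hausdorff dimension of a quasi-circle can be recovered, as the zero of a pressure function, from the dynamics that generates it. Ruelle~\cite{Ru82} proved the same for $C^{1+\gamma}$ conformal repellers, and the smoothness assumptions were relaxed by Gatzouras and Peres~\cite{GP97} and by Rugh~\cite{Ru08}. The pressure $P_Z$ of Pesin and Pitskel'~\cite{PP84,Pe97} makes sense for sets $Z$ that are neither compact nor invariant. One may therefore ask whether $t=\dim_H Z$ is always a root of
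\begin{equation}\label{eqn:Bowen}
P_Z(-t\log a)=0,
\end{equation}
where $a$ is the factor by which the conformal map stretches distances. Barreira and Schmeling~\cite{BS00} showed that this is so for subsets of a conformal repeller. Climenhaga~\cite[Theorem 2.4]{Cl11} dispensed with uniform expansion, as follows (the terms are defined in Section~\ref{sec:defs}).

\begin{theorem}\label{thm:old}
Let $f$ be a conformal map of a compact metric space, without critical points or singularities. Suppose that every point of $Z$ has positive lower Lyapunov exponent and tempered contraction. Then
\[
\dim_H Z=\inf\{t\geq0\mid P_Z(-t\log a)\leq0\}.
\]
\end{theorem}

Xiao and Ma~\cite{XM20} carried this over to free semigroup actions. Recently Dinowitz~\cite[Theorem E]{Di26} extended it to packing dimension and to non-compact spaces. These extensions keep the three restrictions of Theorem~\ref{thm:old}: no critical points or singularities, positive lower exponents, and tempered contraction.

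For maps with critical points, the results known to us concern distinguished sets, such as Julia sets and level sets of Lyapunov exponents. The closest are those of Gelfert, Przytycki and Rams~\cite{GPR10,GPR16}, which use conformal measures and hyperbolic subsets, and assume transitivity and non-flat critical points.

In this paper we remove all three restrictions, for arbitrary subsets of a compact space. Our class of maps contains those of Theorem~\ref{thm:old}, all rational maps, all $C^\infty$ interval maps (whatever their critical sets), and interval maps with power-law cusps. For these maps we show that $\dim_H Z$ solves~\eqref{eqn:Bowen} whenever the \emph{upper} exponent is \emph{non-negative} on $Z$; if there are singularities, ``solves'' refers to a change of sign. This condition is necessary for a positive root to exist. We also determine what the formula in Theorem~\ref{thm:old} computes in general: it is the dimension of the set of $x\in Z$ for which $\max_{k\leq n}\|Df^k(x)\|$ grows exponentially in $n$.

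One might hope for the same result for every smooth interval map. This is false for every finite $r$: for $C^r$ maps the dimension can exceed the root by $(R-\alpha)/((r-1)\alpha)$, and by no more. Here $\alpha$ is a lower bound for the exponents on $Z$, and $R$ is the maximal growth rate of the derivative.

Like Rugh and Climenhaga, we compare covers directly. Near a critical point a Bowen ball does not resemble a round ball, so we cut it into pieces on which the iterate is almost a similarity, and show that few pieces are needed. Counting branches according to their slopes is an idea from the entropy theory of smooth maps~\cite{Yo87,DM09}, and the stopping times we use are a variant of Moran covers~\cite{Pe97}. The running maximum of the derivative is related to the modified exponent $\alpha^\sharp$ of~\cite{GPR16}. We do not treat packing dimension or non-compact phase spaces.

\section{Definitions and statement of results}\label{sec:defs}

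Throughout, $(X,d)$ is a compact metric space, and $f\colon X\to X$ and $a\colon X\to[0,\infty]$ are continuous. Points with $a=0$ are \emph{critical}, points with $a=\infty$ are \emph{singularities}, and $X_0$ is the set of all other points.

\begin{definition}\label{def:conformal}
The map $f$ is \emph{conformal} with factor $a$ if, for every non-isolated $x\in X_0$,
\begin{equation}\label{eqn:conformal}
\lim_{y,z\to x,\ y\neq z}\frac{d(fy,fz)}{d(y,z)}=a(x).
\end{equation}
A set $Q\subset X_0$ is an \emph{$\eps$-cell} if
\[
e^{-\eps}a(x)\,d(x,y)\leq d(fx,fy)\leq e^{\eps}a(x)\,d(x,y)\quad\text{for all }x,y\in Q.
\]
By~\eqref{eqn:conformal}, all subsets of sufficiently small diameter of a given compact $K\subset X_0$ are $\eps$-cells. Hence the least number $N_\eps(u)$ of $\eps$-cells needed to cover $\{|\log a|\leq u\}$ is finite. The \emph{distortion exponent} of $f$ is
\[
\theta(f)=\sup_{\eps>0}\ \limsup_{u\to\infty}\frac1u\log^+N_\eps(u).
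\]
\end{definition}

The definition of conformality printed in~\cite{Cl11} takes $z=x$ in~\eqref{eqn:conformal}, but the proof there uses the two-point limit (see~\cite[Lemma 6.1]{Cl11}). Example~\ref{eg:pointwise} shows that the two-point limit is needed even for Theorem~\ref{thm:old}.

\begin{definition}
For $x\in X_\infty=\bigcap_{n\geq0}f^{-n}X_0$, put
\[
S_n(x)=\sum_{k=0}^{n-1}\log a(f^kx),\qquad M_n(x)=\max_{0\leq k\leq n}S_k(x)\geq0.
\]
The lower and upper \emph{Lyapunov exponents} $\llambda(x)$, $\ulambda(x)$ are the lower and upper limits of $S_n(x)/n$, and $\AAA(\alpha)$ is the set where both equal $\alpha$. The \emph{running exponent} is
\[
\lambda^*(x)=\liminf_{n\to\infty}M_n(x)/n.
\]
We write
\[
\NNN=\{x\in X_\infty\mid\ulambda(x)\geq0\},\qquad \EEE=\{x\in X_\infty\mid\lambda^*(x)>0\}.
\]
Thus $\{\llambda>0\}\subset\EEE\subset\NNN$. The \emph{tempered contraction} condition of~\cite{Cl11} is equivalent to $M_n(x)-S_n(x)=o(n)$.
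\end{definition}

We write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension, both taken to be $0$ on the empty set. Recall that if $\dim_PZ<\beta$, then $Z$ is a countable union of sets of upper box dimension less than $\beta$.

\begin{definition}\label{def:pressure}
A set $U$ is \emph{$(n,\delta)$-small} if $\diam f^k(U)\leq\delta$ for $0\leq k<n$. For $Z\subset X_\infty$, let $\CCC(Z,N,\delta)$ consist of the countable families $\{(U_i,n_i)\}$ such that $Z=\bigcup_iU_i$, $n_i\geq N$, and $U_i$ is non-empty and $(n_i,\delta)$-small. Given $\psi\colon X_0\to\RR$ and $s\in\RR$, the \emph{$s$-weight} of $(U,n)$ is
\[
\sup_{x\in U}\exp\Big(-sn+\sum_{k=0}^{n-1}\psi(f^kx)\Big).
\]
Let $m_P(Z,s,\psi,\delta)$ be the limit as $N\to\infty$ of the infimum of the total $s$-weights of the families in $\CCC(Z,N,\delta)$. The \emph{topological pressure} of $\psi$ on $Z$ is $P_Z(\psi)=\sup_{\delta>0}P_Z(\psi,\delta)$, where
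\[
P_Z(\psi,\delta)=\inf\{s\mid m_P(Z,s,\psi,\delta)=0\}.
\]
The \emph{topological entropy} of $Z$ is $\htop(Z)=P_Z(0)$. For $t\geq0$ we abbreviate
\[
p_Z(t)=P_Z(-t\log a),\qquad t^*(Z)=\inf\{t\geq0\mid p_Z(t)\leq0\},
\]
with $\inf\emptyset=\infty$.
\end{definition}

\begin{remark}
If $\psi$ is continuous on $X$, this is the pressure of~\cite{PP84,Cl11}. Indeed, a Bowen ball of order $n$ and radius $\delta$ is $(n,2\delta)$-small. Conversely, an $(n,\delta)$-small set lies in a Bowen ball of order $n$ about any of its points, with radius tending to $0$ with $\delta$. On such sets the Birkhoff sum of $\psi$ oscillates by at most $n\,\omega(\delta)$, where $\omega(\delta)\to0$. For unbounded $\psi$ a convention must be chosen. We take the supremum over the covering set, rather than the value at a centre, because this makes $P_Z$ monotone and countably stable in $Z$. Statements about entropy, including~\eqref{eqn:entropy} below, do not depend on this choice.
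\end{remark}

\begin{theorem}\label{thm:main}
Let $f$ be conformal with $\theta(f)=0$. Allow $f$ to have critical points or singularities, but not both. Let $Z\subset\NNN$ be non-empty.
\begin{enumerate}[(1)]
\item We have $p_Z(t)\geq0$ for $0\leq t<\dim_HZ$ and $p_Z(t)\leq0$ for $t>\dim_HZ$. If there are no singularities and $\dim_HZ<\infty$, then
\[
P_Z\big(-(\dim_HZ)\log a\big)=0.
\]
\item Suppose that $\dim_P(Z\setminus\EEE)<\infty$, as is the case if $Z\subset\EEE$ or if $X$ lies in a Riemannian manifold. Then
\begin{equation}\label{eqn:least}
t^*(Z)=\dim_H(Z\cap\EEE),
\end{equation}
and $p_Z(t)\leq0$ for all $t>t^*(Z)$. If there are no singularities and $t^*(Z)<\infty$, then $t^*(Z)$ is the least non-negative root of~\eqref{eqn:Bowen}.
\item If $\lambda^*\geq\alpha>0$ on $Z$, then $p_Z(t)\leq-\alpha(t-\dim_HZ)$ for $t>\dim_HZ$, and~\eqref{eqn:Bowen} has no non-negative root other than $\dim_HZ$.
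\item If $Z\subset\AAA(\alpha)$ with $0<\alpha<\infty$, then
\begin{equation}\label{eqn:entropy}
\dim_HZ=\htop(Z)/\alpha.
\end{equation}
\end{enumerate}
\end{theorem}

Some comments on the scope of the theorem are in order.
\begin{enumerate}
\item Without critical points or singularities, $N_\eps$ is bounded, so $\theta(f)=0$ and Theorem~\ref{thm:old} is contained in part~(2). In this case $\NNN$ consists of all points that are not attracted to a cycle of negative exponent, and $\EEE=\{\llambda>0\}$ (Proposition~\ref{prop:tempered}). Part~(1) therefore applies to every non-empty subset of a parabolic Julia set, including the whole set.
\item By Proposition~\ref{prop:theta}, $\theta(f)=0$ for all rational maps and $C^\infty$ interval maps, and for interval maps with finitely many power-law critical points or cusps. We assume nothing about the critical orbits, or about how closely the orbits of points of $Z$ approach the critical set.
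\item If $Z$ contains a point with $\ulambda<0$, then $p_Z(t)>0$ for all $t>0$ (Proposition~\ref{prop:pressure}). Thus $\NNN$ cannot be enlarged.
\item In finite dimensions,~\eqref{eqn:least} says that the formula $\dim_HZ=t^*(Z)$ holds for $Z\subset\NNN$ \emph{if and only if} $Z\cap\EEE$ has the same dimension as $Z$. Outside $\EEE$ the function $p_Z$ does not determine the dimension. For the parabolic interval maps of~\cite{GR09}, the set $\AAA(0)$ has full dimension and zero entropy, so its pressure function vanishes identically, as does that of a neutral fixed point.
\end{enumerate}

Our second result concerns finite smoothness. When $a$ is bounded, put
\[
R(f)=\lim_{n\to\infty}\frac1n\log^+\max_{x\in X}\prod_{k=0}^{n-1}a(f^kx).
\]

\begin{theorem}\label{thm:Cr}
Let $f$ be a $C^r$ map of a compact interval, where $r>1$ is real, and let $a=|f'|$. For $0<\alpha\leq R=R(f)$ put
\[
D=\frac{R-\alpha}{(r-1)\alpha}.
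\]
If $Z\neq\emptyset$ and $\lambda^*\geq\alpha$ on $Z$, then $|\dim_HZ-t^*(Z)|\leq D$. If moreover $Z\subset\AAA(\alpha)$, then $t^*(Z)=\htop(Z)/\alpha$ and
\begin{equation}\label{eqn:Cr}
\frac{\htop(Z)}\alpha\leq\dim_HZ\leq\frac{\htop(Z)}\alpha+D.
\end{equation}
For every $r>1$ and every value of $\alpha/R$ in $(1/r,1)$, there are such a map and a compact set $Z\subset\AAA(\alpha)$ with $\htop(Z)=0$ and $\dim_HZ=D$.
\end{theorem}

When $\alpha/R\leq1/r$ we have $D\geq1$, and the upper bound is trivial. So the bound $\dim_HZ\leq t^*(Z)+D$ is sharp throughout the range in which it has content. We do not know the best constant in the opposite bound for sets on which the exponent does not exist.

\section{An application to the multifractal formalism}

The dimension and entropy spectra for Lyapunov exponents are $\LLL_D(\alpha)=\dim_H\AAA(\alpha)$ and $\LLL_E(\alpha)=\htop(\AAA(\alpha))$. Theorem~\ref{thm:main}(4) and Proposition~\ref{prop:theta} give the following relation, which was proved in~\cite{Cl11} for maps without critical points.

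\begin{corollary}
For every non-constant rational map and every $C^\infty$ interval map, $\LLL_E(\alpha)=\alpha\LLL_D(\alpha)$ whenever $\alpha>0$ and $\AAA(\alpha)\neq\emptyset$.
\end{corollary}

\begin{example}
Let $f$ be a rational map of degree at least $2$, acting on its Julia set, and non-exceptional in the sense of~\cite{GPR10}. For an invariant probability measure $\mu$ write $\chi(\mu)=\int\log a\,d\mu$, and let $T(t)=\sup_\mu(h_\mu-t\chi(\mu))$. By~\cite[Theorem 2]{GPR10}, $\LLL_D(\alpha)=\alpha^{-1}\inf_{t\in\RR}(T(t)+t\alpha)$ for all positive $\alpha$ in $[\inf_\mu\chi(\mu),\sup_\mu\chi(\mu)]$. Hence, for these $\alpha$,
\[
\LLL_E(\alpha)=\inf_{t\in\RR}(T(t)+t\alpha),
\]
even when the Julia set contains recurrent critical points.
\end{example}

With critical points, the theorem also applies to sets on which the lower exponent is negative.

\begin{example}
Let $f(x)=x^2-2$ on $[-2,2]$. For $x=2\cos\pi\xi$ we have $|(f^n)'(x)|=2^n|\sin2^n\pi\xi|/|\sin\pi\xi|$. Take a rapidly increasing sequence $n_j$ of multiples of $3$. Let $Z$ consist of those $x$ for which the binary digits of $\xi$ vanish in the positions $n_j<i\leq3n_j$, and elsewhere form blocks $001$ or $011$. This set has positive dimension. Up to a bounded error, $S_n=(2n-3n_j)\log2$ for $n_j\leq n\leq3n_j$, and $S_n=n\log2$ otherwise. So $\llambda=-\log2$ on $Z$, and tempered contraction fails. However, $\lambda^*=\frac12\log2$, so $\dim_HZ$ is the unique non-negative root of~\eqref{eqn:Bowen}.
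\end{example}

\section{Examples in interval and symbolic dynamics}

We now show that none of the hypotheses of Theorem~\ref{thm:main} can simply be dropped. The first example also proves the last assertion of Theorem~\ref{thm:Cr}. It uses the familiar mechanism of small oscillations near a homoclinic tangency~\cite{Mi73,Bu10}.

\begin{example}[Finite smoothness]\label{eg:Cr}
Let $R=\log5$ and $R/r<\alpha<R$. Then $0<D<1$ and $rD\alpha<R$. Choose a $C^\infty$ map $f_0$ of $[-6,6]$ with $|f_0'|\leq5$, $f_0(x)=5x$ on $[0,1]$, and $f_0=0$ on $[3,6]$. For $k\geq k_0$, with $k_0$ large, put
\begin{gather*}
J_k=[4+k^{-1},\,4+k^{-1}+k^{-2}],\qquad\sigma_k=5^{1-k}e^{\alpha k}=5e^{-(r-1)D\alpha k},\\
q_k=\lfloor k^{-3}e^{D\alpha k}\rfloor,\qquad h_k=k^{-2}/q_k\geq ke^{-D\alpha k}.
\end{gather*}
The intervals $J_k$ are disjoint. Let $b_k$ be the midpoint of $5^{1-k}J_{k+1}$, and note that $b_k\leq5^{2-k}\leq5\sigma_kh_k$. Fix a smooth function $\zeta$ supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Divide $J_k$ into $q_k$ intervals of length $h_k$, and for the midpoint $z$ of each of them add to $f_0$ the function
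\[
\zeta\big((x-z)/h_k\big)\big(b_k+\sigma_k(x-z)\big).
\]
These functions have disjoint supports and $C^r$ norms $O(\sigma_kh_k^{1-r})=O(k^{1-r})$. For large $k_0$ the result is therefore a $C^r$ map $f$ of $[-6,6]$ with $|f'|\leq5$. Since $f(0)=0$ and $f'(0)=5$, we have $R(f)=R$.

The interval centred at $z$ of length $e^{-\alpha k}(k+1)^{-2}\leq h_k/2$ is mapped affinely by $f$ onto $5^{1-k}J_{k+1}$. Hence $f^k$ maps it onto $J_{k+1}$ with slope $e^{\alpha k}$. Call these $q_k$ intervals the \emph{branches} in $J_k$. Let $m_k=\sum_{k_0\leq j<k}j$, and let $Z$ be the set of $x$ such that $f^{m_k}x$ lies in a branch in $J_k$ for all $k\geq k_0$.

On $Z$ we have $S_{m_k}=\alpha m_k$ and $S_n=\alpha n+O(\sqrt n)$, so $Z\subset\AAA(\alpha)$. For $m_k\leq n<m_{k+1}$ we have $\diam f^n(Z)\leq k^{-2}$. Thus, for every $\delta$, the set $Z$ is a finite union of sets that are $(n,\delta)$-small for all $n$, and $\htop(Z)=0$.

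Finally, $Z$ is a Cantor set whose $k$th level consists of $Q_k=\prod_{k_0\leq j<k}q_j$ disjoint intervals of length $\rho_k=e^{-\alpha m_k}k^{-2}$, each containing $q_k$ intervals of the next level. Here $\log Q_k/\log(1/\rho_k)\to D$ and $\log\rho_{k+1}/\log\rho_k\to1$. The uniform measure on $Z$ gives an interval of length $\rho\in[\rho_{k+1},\rho_k]$ mass at most $3/Q_k=\rho^{D+o(1)}$. Together with the covers by level intervals, this gives $\dim_HZ=D$.
\end{example}

\begin{example}[Critical points together with singularities]
In the previous example, let $Y$ be the closure of $\bigcup_nf^n(Z)$. It consists of the sets $f^n(Z)$, the point $0$, and the points $4\cdot5^{-i}$, $i\geq0$. List the branches as $I_1,I_2,\dots$ in order of increasing $k$. Let $\phi_j$ be the affine map of slope $e^{-j}$ taking the left endpoint of $I_j$ to $-1-2^{-j}$. On the compact set
\[
X=Y\cup\{-1\}\cup\bigcup_j\phi_j(Y\cap I_j)
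\]
define $g=\phi_j$ on $Y\cap I_j$, $g=f\circ\phi_j^{-1}$ on $\phi_j(Y\cap I_j)$, and $g=f$ on $Y\cap[0,1]$, with $g(4)=-1$ and $g(-1)=0$.

The slopes are $e^{-j}$, $e^j\sigma_k$ and $5$, and $|\log\sigma_k|=O(\log j)$ when $I_j\subset J_k$. So $g$ is conformal, with a critical point at $4$, a singularity at $-1$, and $N_\eps(u)=O(u)$. We have only inserted one extra step into each passage from $J_k$ to $J_{k+1}$. Hence $\lambda^*=\alpha$ on $Z$ and $\diam g^n(Z)\to0$. Using covers whose orders are the arrival times in $J_k$, we get $p_Z(t)\leq-t\alpha$. Thus $p_Z(t)<0$ for all $t>0$, although $\dim_HZ=D>0$.
\end{example}

\begin{example}[Infinite dimension]
Give the one-sided shift on two symbols the metric $d(x,y)=1/n$, where $n$ is the first position at which $x$ and $y$ differ. Then $a\equiv1$, $\EEE=\emptyset$ and $p_X\equiv\log2$. So~\eqref{eqn:least} requires some finiteness assumption.
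\end{example}

\begin{example}[One-point conformality]\label{eg:pointwise}
We prescribe a derivative using a sequence of towers, in the spirit of~\cite{BKO19}. Let $X=\ZZ_2\times\{0,1\}^\ZZ$, where $\ZZ_2$ denotes the $2$-adic integers. Let $f(u,\omega)=(u+1,\sigma\omega)$, with $\sigma$ the left shift. For $n\geq1$, let $j_n(u)\in[0,2^n)$ be the residue of $u-2^{n-1}$ modulo $2^n$. Write $(u,\omega)\sim_n(u',\omega')$ if $u\equiv u'\pmod{2^n}$ and $\omega_i=\omega_i'$ whenever $|i+j_n(u)|\leq4^n$. These equivalence relations refine one another.

For distinct $x=(u,\omega)$ and $y$, put $d(x,y)=2^{j_n(u)-16^n}$, where $n$ is the largest index with $x\sim_ny$, and put $d(x,y)=1$ if there is no such index. This is an ultrametric inducing the product topology. For each $u$ we have $j_n(u+1)=j_n(u)+1$ for all but at most one $n$, and for such $n$ the relations $x\sim_ny$ and $fx\sim_nfy$ are equivalent. So $d(fx,fy)=2d(x,y)$ for all $y$ sufficiently near $x$.

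There are $2^{n+2\cdot4^n+1}$ classes of $\sim_n$, each of diameter at most $2^{2^n-16^n}$. Thus $\dim_HX=0$, whereas $\htop(X)/\log2=1$.
\end{example}

\section{Preparatory results}

\begin{proposition}\label{prop:pressure}
Let $Z\subset X_\infty$ be non-empty.
\begin{enumerate}[(a)]
\item If $Z=\bigcup_{j\geq1}Z_j$, then $p_Z=\sup_jp_{Z_j}$. In particular, $p_Z$ is monotone in $Z$.
\item Let $\{(U_i,n_i)\}$ be a countable family of $(n_i,\delta)$-small subsets of $Z$ with finite total $s$-weight. If every point of $Z$ lies in sets $U_i$ with $n_i$ arbitrarily large, then $P_Z(\psi,\delta)\leq s$.
\item We have $p_Z(0)\geq0$, and $p_Z(t)\geq-t\ulambda(x)$ for $t>0$ and $x\in Z$.
\item If $\log a\leq\Lambda$, then $p_Z(t)\leq p_Z(t')+(t'-t)\Lambda$ for $0\leq t<t'$.
\item If $Z\subset\AAA(\alpha)$ with $\alpha\in\RR$, then $p_Z(t)=\htop(Z)-t\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
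Intersecting a cover with a subset does not increase weights, and a union of covers of the $Z_j$ covers $Z$. So $m_P$ is monotone and countably subadditive, which gives (a). In (b), the members with $n_i\geq N$ cover $Z$, and their total weight tends to $0$ as $N\to\infty$. For (c), any pair $(U,n)$ with $x\in U$ has weight at least $e^{-sn-tS_n(x)}$. This is at least $1$ if $t=0$ and $s\leq0$, or if $t>0$, $s<-t\ulambda(x)$ and $n$ is large. Part (d) follows from $-tS_n\leq-t'S_n+(t'-t)\Lambda n$.

For (e), let $Z_j$ be the subset on which $|S_n-\alpha n|\leq\eps n$ for all $n\geq j$. Comparing weights shows that $p_{Z_j}(t)$ lies between $\htop(Z_j)-t(\alpha+\eps)$ and $\htop(Z_j)-t(\alpha-\eps)$. Apply (a) and let $\eps\to0$.
\end{proof}

\begin{proposition}\label{prop:theta}
\begin{enumerate}[(a)]
\item A non-constant rational map, with the spherical metric, has $\theta(f)=0$.
\item A $C^r$ interval map has $\theta(f)\leq1/(r-1)$. Hence $\theta(f)=0$ if $f$ is $C^\infty$.
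\item Let $f$ be a continuous interval map which is $C^1$ with $f'\neq0$ outside a finite set $F$. Suppose that $|f'|$ tends to $0$ or $\infty$ at each $c\in F$, and that, on each side of $c$ and close to it, $\log|f'|$ is the sum of a monotone function and a function continuous up to $c$. Then $\theta(f)=0$.
\end{enumerate}
The same bounds hold for restrictions to compact forward-invariant sets.
\end{proposition}
\begin{proof}
Fix $\eps>0$. Outside a fixed neighbourhood of $X\setminus X_0$, a bounded number of cells suffices.

(a) Take coordinates centred at a critical point and at its image in which $f(z)=z^q$. Near these two points the metric is as close as we like to a constant multiple of the Euclidean metric. By homogeneity there is $\kappa>0$ such that the disc of radius $\kappa|w|$ about $w$ is an $\eps$-cell for all small $w\neq0$. Since $a\asymp|z|^{q-1}$, the part of $\{|\log a|\leq u\}$ near the critical point is covered by $O(u)$ such discs.

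(b) Fix a small $\kappa\in(0,\frac14)$. By Taylor's theorem, the interval can be divided into $O(e^{u/(r-1)})$ subintervals, on each of which $|f'-g|\leq\kappa e^{-u}$ for some polynomial $g$ of degree less than $r$. Unless $g$ is constant, cut each subinterval at the points where $|g|=\frac12e^{-u}(1+\kappa)^j$ for some integer $j\geq0$. As $g$ is bounded there independently of $u$, this makes $O(u)$ pieces of each subinterval.

On a piece that meets $\{|f'|\geq e^{-u}\}$, we have $|g|\geq\frac12e^{-u}$, the function $g$ varies by a factor of at most $1+\kappa$, and $|f'/g-1|\leq2\kappa$. For small $\kappa$, the mean value theorem shows that the piece is an $\eps$-cell. Hence $N_\eps(u)=O(ue^{u/(r-1)})$.

(c) Close to $c$, the continuous summand oscillates by less than $\eps/2$. Cut according to the value of the monotone summand, in steps of $\eps/2$. The resulting intervals are $\eps$-cells, and $N_\eps(u)=O(u)$.

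Finally, subsets of cells are cells, which gives the last assertion.
\end{proof}

The next proposition is not needed for the proofs of the theorems. It shows that tempered contraction was already redundant in Theorem~\ref{thm:old}. The argument is a standard application of the Pliss lemma; compare~\cite{Ar18}.

\begin{proposition}\label{prop:tempered}
Let $f$ be conformal without critical points or singularities. Then every $x\in X$ either has tempered contraction, in which case $\lambda^*(x)=\llambda(x)\geq0$, or is attracted to a periodic orbit with negative exponent, in which case $\ulambda(x)<0$.
\end{proposition}
\begin{proof}
Suppose that $M_n(x)-S_n(x)\geq4\eps n$ for infinitely many $n$, and take such an $n$. Put $g_j=S_j(x)+2\eps j$ and $H=\max|\log a|+2\eps$. Call $j\leq n$ \emph{good} if $g_i\leq g_j$ for $j\leq i\leq n$. For each $v\in[g_n,g_n+2\eps n]$, the last $j\leq n$ with $g_j\geq v$ exists, is good, and satisfies $g_j\leq v+H$. So there are at least $2\eps n/H$ good times.

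Choose $\delta$ so that, on every closed ball $\overline B(w,\delta)$, the map $f$ is $e^\eps a(w)$-Lipschitz and $a\leq e^\eps a(w)$. If $j$ is good, induction shows that $f^q$ is $e^{-\eps q}$-Lipschitz on $B=\overline B(f^jx,\delta)$ for $q\leq n-j$, and that $S_q\leq-\eps q$ on $B$. For large $n$, compactness provides good times $j$ and $j+q$ with $d(f^jx,f^{j+q}x)\leq\delta/2$ and $e^{-\eps q}\leq\frac12$. Then $f^q$ is a contraction of $B$ into itself. Its fixed point has negative exponent, and its orbit attracts $x$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:Cr}}

We prove the two theorems together. Write $\theta=\theta(f)$, and assume that one of the following holds for some $\Lambda\geq0$:
\begin{enumerate}[(I)]
\item $\log a\leq\Lambda$ and $\theta<\infty$;
\item $\log a\geq-\Lambda$ and $\theta=0$.
\end{enumerate}
In case (I), let $R=R(f)$ and put
\[
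\Delta(n,m)=\theta(Rn-m),\qquad D(\alpha)=\theta\max(R/\alpha-1,0)\quad(\alpha>0).
\]
In case (II), let both quantities be $0$. In either case, for fixed $\alpha>0$ and $b\geq0$,
\begin{equation}\label{eqn:Delta}
\Delta(n,m)\leq D(\alpha)m+C\quad\text{if }m\geq0\text{ and }\alpha n\leq m+b.
\end{equation}
Here and below, $C$ is a constant that may change from line to line. It may depend on the fixed parameters, including $\eps$ and $\delta$, but not on the running indices or on the individual members of a cover.

The first lemma replaces the usual comparison between round balls and Bowen balls.

\begin{lemma}\label{lem:itinerary}
For every $\eps\in(0,1)$ there are $\delta_0>0$ and countable partitions $\PPP_0,\PPP_1,\dots$ of $X_\infty$, each refining the previous one, with the following properties.
\begin{enumerate}[(a)]
\item If $x,y$ lie in one element of $\PPP_n$ and $d(f^kx,f^ky)\leq\delta_0$ for $0\leq k<n$, then
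\[
e^{S_n(x)-\eps n}d(x,y)\leq d(f^nx,f^ny)\leq e^{S_n(x)+\eps n}d(x,y).
\]
\item For $n\geq0$ and $m\in\ZZ$, the set $\{m\leq S_n<m+1\}$ meets at most $C\exp\big(\eps(n+|m|)+\Delta(n,m)\big)$ elements of $\PPP_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta>0$ be small and put $\tau=\theta+\eta$. In case (I), choose $b\geq0$ such that $S_n\leq(R+\eta)n+b$ on $X_\infty$ for all $n$. In case (II), put $b=0$. Since $\tau>\theta$, there is an integer $J>\Lambda$ with
\[
\sum_{j\geq J}N_\eps(j+1)e^{-\tau(j-b)}\leq\eta.
\]
For each $j\geq J$, partition $\{j\leq|\log a|<j+1\}$ into at most $N_\eps(j+1)$ sets that are $\eps$-cells, and assign to each the \emph{cost} $j-b$. Assign cost $0$ to $K=\{|\log a|<J\}$. This defines a partition $\mathcal Q$ of $X_0$. Let $\PPP_n$ be the restriction of $\bigvee_{k<n}f^{-k}\mathcal Q$ to $X_\infty$, with $\PPP_0$ trivial. Choose $\delta_0$ so that subsets of $K$ of diameter at most $\delta_0$ are $\eps$-cells. In (a), each pair $\{f^kx,f^ky\}$ with $k<n$ is then an $\eps$-cell, and the inequalities follow by multiplication.

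For $P\in\PPP_n$, let $c(P)$ be the sum of the costs of the $n$ elements of $\mathcal Q$ that define it. Then $\sum_Pe^{-\tau c(P)}\leq(1+\eta)^n$. Hence, for all real $W$,
\begin{equation}\label{eqn:count}
\#\{P\in\PPP_n\mid c(P)\leq W\}\leq e^{\eta n+\tau W}.
\end{equation}
Suppose that $x\in P$ and $m\leq S_n(x)<m+1$. Let $T$ be the set of $k<n$ with $f^kx\notin K$, and let $q=\#T$. Then
\[
c(P)\leq\sum_{k\in T}|\log a(f^kx)|-qb.
\]
In case (I), $\log a(f^kx)<0$ for $k\in T$, because $J>\Lambda$. The other times $k<n$ form at most $q+1$ intervals, so
\[
c(P)\leq\sum_{k<n,\ k\notin T}\log a(f^kx)-S_n(x)-qb\leq(R+\eta)n+b-m.
\]
In case (II), $\log a(f^kx)>0$ for $k\in T$, so $c(P)\leq S_n(x)+\Lambda n\leq m+1+\Lambda n$. Substituting these bounds in~\eqref{eqn:count} gives (b), provided that $\eta$ is small enough in terms of $\eps$ and $f$.
\end{proof}

We first pass from dynamical covers to metric covers. The idea is to follow each orbit only until its derivative is largest.

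\begin{lemma}\label{lem:dim}
Let $Z\subset X_\infty$ and $t\geq0$.
\begin{enumerate}[(a)]
\item If $\lambda^*\geq\alpha>0$ on $Z$ and $p_Z(t)\leq0$, then $\dim_HZ\leq t+D(\alpha)$.
\item If $\theta=0$, $t>0$ and $p_Z(t)<0$, then $\dim_HZ\leq t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that $\dim_HZ\leq t+D(\alpha)$ whenever, for all $\eps,\delta>0$ and all large $N$, there is $\{(U_i,n_i)\}\in\CCC(Z,N,\delta)$ with
\begin{equation}\label{eqn:goodcover}
M_{n_i}\geq\alpha n_i\ \text{ on }U_i,\qquad\sum_ie^{-\eps n_i}\sup_{U_i}e^{-tS_{n_i}}\leq1.
\end{equation}

The lemma follows from the claim. For (a), apply it with $\alpha'\in(0,\alpha)$ to each of the sets $\{x\in Z\mid M_n(x)\geq\alpha'n\text{ for all }n\geq j\}$, whose union is $Z$, and then let $\alpha'\to\alpha$. For (b), choose $c>0$ with $p_Z(t)<-c$. There are covers with $\sum_ie^{cn_i}\sup_{U_i}e^{-tS_{n_i}}\leq1$. Each term is at most $1$, so $S_{n_i}\geq cn_i/t$ on $U_i$, and~\eqref{eqn:goodcover} holds with $\alpha=c/t$.

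To prove the claim, fix $\eta>0$ and put $u=t+D(\alpha)+\eta$. Choose $0<\eps<\min(1,\alpha)$ with $\eps(1+(2+u)/\alpha)\leq\eta/2$, and take $\delta=\delta_0$ from Lemma~\ref{lem:itinerary}. Let $(U,n)$ belong to a cover as in~\eqref{eqn:goodcover}, and let $w$ be its term in the sum.

For $x\in U$, put $m=\lfloor M_n(x)\rfloor$, and let $k\leq n$ be the first time at which $S_k(x)=M_n(x)$. Then $\alpha k\leq\alpha n\leq m+1$. Divide $U$ into pieces according to $m$, $k$, and the element of $\PPP_k$ containing $x$. By Lemma~\ref{lem:itinerary}(a), each piece has diameter at most
\[
(\diam X)\,e^{-m+\eps n}\leq Ce^{-(\alpha-\eps)N}.
\]
By Lemma~\ref{lem:itinerary}(b) and~\eqref{eqn:Delta}, there are at most $C(n+1)e^{\eps(n+m)+D(\alpha)m}$ pieces with a given value of $m$. If this value occurs, then $w\geq e^{-\eps n-t(m+1)}$, since $S_n\leq M_n$. Summing over the pieces $V$ of $U$, and using $n\leq(m+1)/\alpha$, we obtain
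\[
\sum_V(\diam V)^u\leq Cw\sum_{m\text{ occurring}}(n+1)e^{\eps m+(2+u)\eps n-\eta m}\leq Cw\sum_{m\geq0}(m+1)e^{-\eta m/2}.
\]
The right side is at most $Cw$. Sum over the cover and let $N\to\infty$. It follows that $Z$ has finite $u$-dimensional Hausdorff measure. Since $\eta$ was arbitrary, the claim is proved.
\end{proof}

To pass in the other direction we use a stopping time. Given $\eps\in(0,1)$, $\ell\geq1$ and $x\in\NNN$, let
\[
\nu_\ell(x)=\min\{n\geq1\mid S_n(x)+\eps n>\ell\}.
\]
This is finite because $\ulambda(x)\geq0$. For each $x$, it tends to infinity with $\ell$.

\begin{lemma}\label{lem:stop}
Let $t\geq0$, $s\in\RR$, $0<\delta\leq\delta_0(\eps)$, and $A=\Lambda+\theta+t+4$. If $V\subset\NNN$ has diameter at most $\delta e^{-\ell}$, then $V\cap\{\nu_\ell=n\}$ is a finite union of $(n,\delta)$-small sets whose total $s$-weight, for the potential $-t\log a$, is at most
\[
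W(n,\ell)=C\exp\big(A\eps(n+\ell)+\Delta(n,\ell)-sn-t\ell\big).
\]
\end{lemma}
\begin{proof}
Partition $V\cap\{\nu_\ell=n\}$ by $\PPP_{n-1}$. If $x,y$ lie in one piece, then Lemma~\ref{lem:itinerary}(a) and induction on $k$ give
\[
d(f^kx,f^ky)\leq e^{S_k(x)+\eps k}\,\delta e^{-\ell}\leq\delta\qquad(0\leq k<n).
\]
So each piece is $(n,\delta)$-small. Since $S_n>\ell-\eps n$ on the piece, its weight is at most $e^{-sn-t\ell+t\eps n}$.

To count the pieces, consider $m=\lfloor S_{n-1}(x)\rfloor\leq\ell$. In case (I) we have $S_{n-1}\geq S_n-\Lambda$, so $m\geq\ell-\eps n-\Lambda-1$. In case (II) we have $m\geq-\Lambda n-1$. In both cases
\[
|m|\leq(\Lambda+2)(n+\ell),\qquad\Delta(n-1,m)\leq\Delta(n,\ell)+\theta\eps n+C.
\]
At most $Ce^{\eps(n+\ell)}$ values of $m$ occur. By Lemma~\ref{lem:itinerary}(b), the number of pieces is therefore at most $C\exp\big((\Lambda+\theta+4)\eps(n+\ell)+\Delta(n,\ell)\big)$.
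\end{proof}

\begin{lemma}\label{lem:pressure}
Let $Z\subset\NNN$ and $t\geq0$.
\begin{enumerate}[(a)]
\item If $\theta=0$ and $t>\dim_HZ$, then $p_Z(t)\leq0$.
\item If $\lambda^*\geq\alpha>0$ on $Z$ and $t>\dim_HZ+D(\alpha)$, then
\[
p_Z(t)\leq-\alpha\big(t-\dim_HZ-D(\alpha)\big).
\]
\item If $\theta=0$, $Z\cap\EEE=\emptyset$ and $\dim_PZ<\infty$, then $p_Z(t)\leq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each part we choose $s$ and then $\eps$, and we verify the criterion of Proposition~\ref{prop:pressure}(b) for every $\delta\leq\delta_0(\eps)$. This yields $p_Z(t)\leq s$.

For (a) and (b), let $u>\dim_HZ$. Combining a sequence of covers, we find sets $V_i\subset Z$ and numbers $\ell_i\geq1$ such that $\diam V_i\leq\delta e^{-\ell_i}$, $\sum_ie^{-u\ell_i}<\infty$, and each point of $Z$ lies in infinitely many $V_i$. Apply Lemma~\ref{lem:stop} to each $V_i$ and each $n$. Since $\ell_i\to\infty$, every point of $Z$ lies in resulting sets of arbitrarily large order $n$. It is therefore enough to prove that
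\begin{equation}\label{eqn:sumW}
\sum_nW(n,\ell)\leq Ce^{-u\ell},
\end{equation}
where the sum is over the values taken by $\nu_\ell$ on $Z$.

(a) Take $u<t$ and any $s>0$, and choose $\eps$ with $A\eps<\min(s,t-u)$. Since $\Delta=0$, summing a geometric series gives~\eqref{eqn:sumW}. Let $s\to0$.

(b) For $0<\alpha'<\alpha$, the set $Z$ is the union over integers $b\geq0$ of the subsets on which $M_n\geq\alpha'n-b$ for all $n$. By countable stability and the continuity of $D$, we may thus assume that $M_n\geq\alpha n-b$ on $Z$ for all $n$. If $\nu_\ell(x)=n$, then $M_{n-1}(x)\leq\ell$, so $\alpha n\leq\ell+b+\alpha$.

Take $u<t-D(\alpha)$ and $s=-c$, where $0<c<\alpha(t-u-D(\alpha))$. By~\eqref{eqn:Delta}, each of the $O(\ell)$ terms in~\eqref{eqn:sumW} is at most
\[
C\exp\Big(\ell\big[A\eps(1+1/\alpha)+D(\alpha)+c/\alpha-t\big]\Big).
\]
For small $\eps$ the expression in square brackets is less than $-u$, and~\eqref{eqn:sumW} follows. Now let $u\to\dim_HZ$ and $c\to\alpha(t-\dim_HZ-D(\alpha))$.

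(c) By countable stability we may assume that $Z$ has upper box dimension less than some $\beta<\infty$. Take any $s>0$, and choose $\eps$ with $(3\beta+4A)\eps<s$. For each integer $\ell\geq1$, cover $Z$ by at most $Ce^{\beta\ell}$ subsets of diameter at most $\delta e^{-\ell}$. Apply Lemma~\ref{lem:stop} to these subsets, but only for those $n$ with $\ell\leq3\eps n$. The total weight is at most
\[
C\sum_{n\geq1}\ \sum_{1\leq\ell\leq3\eps n}e^{\beta\ell}W(n,\ell)\leq C\sum_{n\geq1}ne^{(3\beta+4A)\eps n-sn}<\infty.
\]
If $x\in Z$, then $\lambda^*(x)=0$, so $M_j(x)\leq\eps j$ for arbitrarily large $j$. For such a large $j$, put $\ell=\lceil2\eps j\rceil\leq3\eps j$. Then $n=\nu_\ell(x)>j$, and so $\ell\leq3\eps n$. Thus $x$ lies in chosen sets of arbitrarily large order. Hence $p_Z(t)\leq s$, and we let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $X$ is compact and $a$ is continuous, (I) holds if there are no singularities, and (II) holds if there are no critical points. In both cases $D(\alpha)=0$.

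(1) The two inequalities follow from Lemma~\ref{lem:dim}(b), Proposition~\ref{prop:pressure}(c) (for $t=0$), and Lemma~\ref{lem:pressure}(a). Suppose that there are no singularities and that $t_0=\dim_HZ<\infty$. By Proposition~\ref{prop:pressure}(d), $p_Z(t_0)\leq(t-t_0)\Lambda$ for all $t>t_0$, so $p_Z(t_0)\leq0$. Similarly $0\leq p_Z(t)\leq p_Z(t_0)+(t_0-t)\Lambda$ for $0\leq t<t_0$, so $p_Z(t_0)\geq0$ if $t_0>0$. If $t_0=0$, this last inequality is Proposition~\ref{prop:pressure}(c).

(2) If $p_Z(t)\leq0$, then Lemma~\ref{lem:dim}(a), applied to the sets $Z\cap\{\lambda^*\geq1/j\}$, gives $\dim_H(Z\cap\EEE)\leq t$. Conversely, let $t>\dim_H(Z\cap\EEE)$. Then $p_{Z\cap\EEE}(t)\leq0$ by Lemma~\ref{lem:pressure}(a), and $p_{Z\setminus\EEE}(t)\leq0$ by Lemma~\ref{lem:pressure}(c). Hence $p_Z(t)\leq0$, which proves~\eqref{eqn:least}. In the absence of singularities, the argument in (1) shows that $t^*(Z)$ is a root if it is finite.

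(3) The inequality is Lemma~\ref{lem:pressure}(b), and $p_Z(t)>0$ for $t<\dim_HZ$ by (2).

(4) Combine (2) with Proposition~\ref{prop:pressure}(e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cr}]
By Proposition~\ref{prop:theta}(b), we are in case (I) and $D(\alpha)\leq D$. Lemma~\ref{lem:dim}(a) gives $\dim_HZ\leq t^*(Z)+D$, and Lemma~\ref{lem:pressure}(b) gives $t^*(Z)\leq\dim_HZ+D$. For $Z\subset\AAA(\alpha)$, Proposition~\ref{prop:pressure}(e) gives $t^*(Z)=\htop(Z)/\alpha$. Sharpness was shown in Example~\ref{eg:Cr}.

It remains to prove the first inequality in~\eqref{eqn:Cr}, for which a standard distortion estimate suffices. The derivative $f'$ is H\"older with exponent $\gamma=\min(1,r-1)$. Fix $\eps>0$. By countable stability we may assume that $|S_n-\alpha n|\leq\eps n+b$ on $Z$ for all $n$. Then $|f'(f^kx)|\geq e^{-2\eps n-2b}$ for $x\in Z$ and $k<n$.

Put $\beta=\alpha+2\eps+3\eps/\gamma$. If $n$ is large, $x\in Z$, and $|x-y|\leq e^{-\beta n}$, then
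\[
|f^kx-f^ky|\leq e^{S_k(x)+\eps k}|x-y|\leq e^{b-3\eps n/\gamma}\qquad(0\leq k\leq n).
\]
This follows by induction: if the bound holds for some $k<n$, then between $f^kx$ and $f^ky$ we have $|f'|\leq|f'(f^kx)|+Ce^{-3\eps n}\leq e^\eps|f'(f^kx)|$.

Thus, given $\delta$, a subset of $Z$ of diameter at most $\rho$ is $(n,\delta)$-small with $n=\lfloor\beta^{-1}\log(1/\rho)\rfloor$, provided that $\rho$ is small. Since $e^{-\beta un}\leq C\rho^u$, it follows that $\htop(Z)\leq\beta u$ for every $u>\dim_HZ$. Let $u\to\dim_HZ$ and $\eps\to0$.
\end{proof}

\end{document}
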